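\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cofM}{\operatorname{cof}(\mathcal{M})}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\begin{document}

\title{The independence of Maharam's problem on $\sigma$-finite disintegrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A question of Maharam from 1950 asks whether a disintegration into $\sigma$-finite measures must be uniformly $\sigma$-finite. Backs, Jackson and Mauldin gave a negative answer from the continuum hypothesis and asked whether a positive answer is consistent. We show that it is, so the question is independent of ZFC. No large cardinals are used. Along the way we prove in ZFC that a $\sigma$-finite disintegration is uniformly $\sigma$-finite exactly when it is jointly measurable on compact sets. We also obtain a negative answer from $\cofM=\aleph_1$, so the question remains independent when the continuum is $\aleph_2$.
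\end{abstract}

\maketitle

\section{Introduction and Background}\label{sec:one}

When a $\sigma$-finite measure is disintegrated along a Borel map, each fibre measure has its own exhaustion by sets of finite measure. Maharam's problem is whether one exhaustion serves all the fibres. To state it, let $X$ and $Y$ be uncountable Polish spaces and let $\phi\colon X\to Y$ be Borel.

\begin{defn}
A \textbf{kernel over $\phi$} is a family $\{\mu_y:y\in Y\}$ of Borel measures on $X$ such that
\begin{enumerate}
\item $y\mapsto\mu_y(B)$ is Borel for each Borel $B\subseteq X$, and
\item $\mu_y(X\setminus\phi^{-1}(y))=0$ for each $y$.
\end{enumerate}
It is a \textbf{disintegration} of $\mu$ with respect to $(\nu,\phi)$ if also $\mu(B)=\int\mu_y(B)\,d\nu(y)$ for all Borel $B$. It is \textbf{$\sigma$-finite} if every $\mu_y$ is. It is \textbf{uniformly $\sigma$-finite} if there are Borel sets $B_n\subseteq X$ with $\mu_y(B_n)<\infty$ and $\mu_y(X\setminus\bigcup_nB_n)=0$ for all $y$ and $n$.
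\end{defn}

\begin{prob}[Maharam \cite{Mah}]
Must a $\sigma$-finite disintegration be uniformly $\sigma$-finite?
\end{prob}

If $\mu$ is $\sigma$-finite, uniformity can be arranged by discarding a $\nu$-null set of fibres. It also holds whenever all the $\mu_y$ are locally finite \cite{GM}. The closest earlier work is that of Backs, Jackson and Mauldin \cite{BJM}. They gave a negative answer from CH, an implication also noted by Fremlin, and an example built from a ``special'' coanalytic set under $\mathbf V=\mathbf L$. The journal version of their paper recasts the problem as one of Borel uniformization. They asked whether a positive answer is consistent. Our main theorem settles this.

\begin{thm}\label{main}
If \textup{ZFC} is consistent, then each of the following is consistent with $\mathrm{ZFC}+2^{\aleph_0}=\aleph_2$.
\begin{enumerate}
\item Every $\sigma$-finite kernel over a Borel map, and hence every $\sigma$-finite disintegration, is uniformly $\sigma$-finite.
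\item Some $\sigma$-finite disintegration of a $\sigma$-finite measure is not uniformly $\sigma$-finite.
\end{enumerate}
\end{thm}

In section~\ref{sec:two} we prove (2), by weakening CH to $\cofM=\aleph_1$. We also show that the combinatorial principle $P(2^\omega)$ of \cite{BJM} implies CH, which answers another question from that paper.

In section~\ref{sec:three} we prove in ZFC that a $\sigma$-finite kernel over $\phi$ is uniformly $\sigma$-finite if and only if $\mu_y(K)$ is a Borel function of the pair $(y,K)$, for $K$ compact. In \cite{BJM} this was proved for purely atomic measures and asked in general.

In section~\ref{sec:four} we study a forcing which codes a partial function into a Borel function. It is a form of almost disjoint coding \cite{JS}. The idea of meeting dense sets without disturbing the code along a new real is familiar from Kumabe--Slaman forcing and from the work of Friedman and Hathaway \cite{FH}. Our use of compactness follows Miller's treatment of eventually different forcing \cite{Mi} and the very Suslin forcings of \cite{RS1}.

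In section~\ref{sec:five} we iterate this forcing and prove (1). The iteration is itself chosen by a $\sigma$-closed forcing, a device used for example in \cite{GKSW}. In the resulting model, a plane set with Borel vertical sections is Borel as soon as it meets every Borel graph in a Borel set. The category and measure analogues of this statement, the sup-measurability problems, were shown consistent by Ciesielski and Shelah \cite{CS} and by Ros\l anowski and Shelah \cite{RS2}. Those results allow a meager or null exceptional set, which Maharam's problem does not. Our model has no special coanalytic sets, so their existence is not provable in ZFC. This answers a further question of \cite{BJM}.

We follow \cite{Ke} for descriptive set theory and \cite{Ku} for forcing. We use two uniformization theorems. A Borel set with $\sigma$-compact sections has a Borel projection and a Borel uniformization (Arsenin--Kunugui, \cite[18.18]{Ke}). A Borel set whose sections are all nonmeager has a Borel uniformization \cite[18.6]{Ke}.

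\section{$\cofM=\aleph_1$ implies the answer is no}\label{sec:two}

The hypothesis $\cofM=\aleph_1$ says that there are $\aleph_1$ meager sets such that every meager set lies in one of them. It follows from CH. It also holds in the iterated Sacks model, where $2^{\aleph_0}=\aleph_2$ (see \cite[Chapter 7]{BJ}). So the next theorem, whose proof is a variant of the construction of a Luzin set, gives Theorem~\ref{main}(2).

\begin{thm}\label{no}
Assume $\cofM=\aleph_1$. Then some $\sigma$-finite measure has a disintegration into counting measures on countable sets which is not uniformly $\sigma$-finite.
\end{thm}

\begin{proof}
Let $Y=2^\omega$ and $X=Y\times2^\omega$, and let $\phi$ be the projection to $Y$. Fix an increasing sequence $(M_\alpha)_{\alpha<\omega_1}$ of meager $F_\sigma$ subsets of $X$ such that every meager set lies in one of them. Put
\[
T_\alpha=\{y:(M_\alpha)_y\text{ is nonmeager}\}.
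\]
The $T_\alpha$ are Borel and increasing, and they are meager by the Kuratowski--Ulam theorem. If $N\subseteq Y$ is meager then so is $N\times2^\omega$, so $N$ lies in some $T_\alpha$. In particular the $T_\alpha$ cover $Y$.

Let $(O_n)$ list the nonempty basic open subsets of $2^\omega$. Over $T_\alpha\setminus\bigcup_{\beta<\alpha}T_\beta$, the set $\bigcup_{\beta<\alpha}M_\beta$ has meager sections. Uniformizing its complement inside $Y\times O_n$, separately for each $\alpha$, we get functions $g_n\colon Y\to O_n$ such that for all $\beta<\omega_1$,
\[
g_n\res T_\beta\text{ is Borel, and }(y,g_n(y))\notin M_\beta\text{ for }y\notin T_\beta.
\]
Let $\mu_y$ be counting measure on $\{(y,g_n(y)):n\in\omega\}$.

Given a Borel $B\subseteq X$, choose an open $U$ and a $\beta$ with $B\triangle U\subseteq M_\beta$. The function $y\mapsto\mu_y(B)$ is Borel on $T_\beta$. For $y\notin T_\beta$ we have $\mu_y(B)=\mu_y(U)$, which is $\infty$ if $U_y\ne\emptyset$ and $0$ otherwise. Thus $\{\mu_y\}$ is a kernel over $\phi$.

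If $\mu_y(B)<\infty$ for all $y$, the same computation shows that the open set $\phi(U)$ lies in $T_\beta$. Then $U=\emptyset$ and $B$ is meager. Hence any countable union of such sets $B$ lies in some $M_\beta$, and is $\mu_y$-null for $y\notin T_\beta$. Since $\mu_y(X)=\infty$, the kernel is not uniformly $\sigma$-finite.

Finally, let $\nu$ be the coin-tossing measure on $Y$ and let $\mu=\int\mu_y\,d\nu(y)$. The measure $\nu$ is carried by a meager set, hence by some $T_\beta$. So $\mu$ is carried by the graphs of the functions $g_n\res T_\beta$, each of which has measure $1$, and $\mu$ is $\sigma$-finite.
\end{proof}

One of the arguments from CH in \cite{BJM} goes through the following principle $P(\kappa)$. Given sets $B_\alpha\subseteq\kappa$ and functions $f_{\alpha,n}\colon\kappa\to\kappa$, for $\alpha<\kappa$ and $n\in\omega$, there are nonempty countable sets $S_\beta\subseteq\kappa$, for $\beta<\kappa$, such that
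\begin{enumerate}
\item[(i)] for each $\alpha$ there is $\beta$ with $S_\beta\ne\{f_{\alpha,n}(\beta):n\in\omega\}$, and
\item[(ii)] each set $\{\beta:|S_\beta\cap B_\alpha|=n\}$ is countable or co-countable.
\end{enumerate}
(Nonemptiness is implicit in \cite{BJM}; without it the principle is trivial.) It is shown there that $P(\omega_1)$ holds, and it is asked whether $P(2^\omega)$ can hold when CH fails. It cannot.

\begin{thm}
If $\kappa\ge\omega_2$ and $\kappa^\omega=\kappa$, then $P(\kappa)$ fails.
\end{thm}

\begin{proof}
Take $M\prec H(\theta)$, for $\theta$ large, with $|M|=\kappa$, $\kappa+1\subseteq M$ and $M^\omega\subseteq M$. Let the $B_\alpha$ list the subsets of $\kappa$ in $M$. Let the $(f_{\alpha,n})_n$ list all sequences of functions which are constant off a countable set. Suppose $(S_\beta)$ satisfies (ii).

Call a subset of $\kappa$ in $M$ \emph{small} if it meets only countably many $S_\beta$, and \emph{large} otherwise. Countable unions of small sets are small. A large set meets all but countably many $S_\beta$. As $\kappa\geq\omega_2$, there are no $\aleph_1$ pairwise disjoint large sets, since one $S_\beta$ would meet them all. So $Q=\{\xi:\{\xi\}\text{ is large}\}$ is countable.

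We claim that $\kappa\setminus Q$ is small. If not, take a large $B\subseteq\kappa\setminus Q$ of least cardinality $\lambda$. Then $B$ is uncountable, and in $M$ it is an increasing union of $\cf\lambda$ small sets. So $\cf\lambda>\omega$. If $\cf\lambda>\omega_1$, one of these small sets meets $\aleph_1$ of the $S_\beta$, which is absurd. If $\cf\lambda=\omega_1$, then $M$ contains a map $B\to\omega_1$ with small fibres. Pulling back an Ulam matrix along this map gives $\aleph_1$ disjoint large sets, again a contradiction.

Thus $S_\beta=Q$ for all but countably many $\beta$, and (i) fails.
\end{proof}

\section{Joint measurability implies uniform $\sigma$-finiteness}\label{sec:three}

We write $\K(X)$ for the space of compact subsets of $X$, with the Vietoris topology. Fix a metrizable compactification $\hat X$ of $X$, and let $Z$ be the compact metrizable space of Borel measures on $\hat X$ of mass at most $1$, with the weak$^*$ topology. If $(f_k)$ is dense in the unit ball of $C(\hat X)$, the total variation distance on $Z$ is
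\[
\|\sigma-\sigma'\|=\sup_k|\sigma(f_k)-\sigma'(f_k)|.
\]
In particular, closed norm balls are weak$^*$ closed.

We use the dichotomy of Kechris, Solecki and Todorcevic \cite{KST}. There is a graph $\mathcal G_0$ on $2^\omega$, with dense connected components and no Borel colouring by countably many colours, such that every analytic graph on a Polish space either has such a colouring or receives a continuous homomorphism from $\mathcal G_0$. The following lemma is in the spirit of the covering theorems of \cite[\S35]{Ke}.

\begin{lem}\label{cover}
Let $A\subseteq Y\times Z$ be analytic, with every section $A_y$ norm separable. Then there are Borel maps $\rho_i\colon Y\to Z$, $i\in\omega$, such that each $A_y$ lies in the norm closure of $\{\rho_i(y):i\in\omega\}$.
\end{lem}

\begin{proof}
Fix $\epsilon>0$. Join $(y,\sigma)$ to $(y,\sigma')$ when both lie in $A$ and $\|\sigma-\sigma'\|>\epsilon$. This defines an analytic graph on $Y\times Z$. Suppose it receives a continuous homomorphism from $\mathcal G_0$. The first coordinate of the homomorphism is constant on a dense component, so it has a constant value $y$. Now $A_y$ is covered by countably many closed balls of radius $\epsilon/2$, and these pull back to a countable Borel colouring of $\mathcal G_0$. This is impossible. Hence $A$ is a countable union of analytic sets $A'$ whose sections have diameter at most $\epsilon$.

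Fix one such $A'$. For each $k$ and each rational $q$, the analytic sets
\[
\{y:\exists\sigma\in A'_y\ \ \sigma(f_k)>q\}\quad\text{and}\quad\{y:\exists\sigma\in A'_y\ \ \sigma(f_k)<q-\epsilon\}
\]
are disjoint. Choose a Borel set $E_{k,q}$ containing the first and missing the second, and let $a_k(y)=\sup\{q:y\in E_{k,q}\}$. The Borel set
\[
\{(y,\sigma):\forall k\ \ \sigma(f_k)\le a_k(y)\le\sigma(f_k)+\epsilon\}
\]
contains $A'$, and its sections are compact and of diameter at most $\epsilon$. Uniformize it, using the zero measure off its projection. The maps obtained from all the sets $A'$, for $\epsilon=1,\frac12,\frac13,\dots$, are as required.
\end{proof}

\begin{thm}\label{joint}
A $\sigma$-finite kernel $\{\mu_y\}$ over $\phi$ is uniformly $\sigma$-finite if and only if the map $(y,K)\mapsto\mu_y(K)$ is Borel on $Y\times\K(X)$.
\end{thm}

\begin{proof}
The forward direction is in \cite{BJM}: if increasing sets $B_n$ witness uniformity, then $\mu_y(K)$ is the limit of the Borel functions $\mu_y(K\cap B_n)$.

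For the converse, we first find a finite kernel dominating $\{\mu_y\}$. The set $\mathcal F=\{(y,K):\mu_y(K)<\infty\}$ is Borel. For $(y,K)\in\mathcal F$ put $\mu_y^K(E)=\mu_y(E\cap K)$. If $E\subseteq\hat X$ is closed, then $K\mapsto E\cap K$ is Borel, so $\mu_y^K(E)$ is a Borel function on $\mathcal F$. By the $\pi$--$\lambda$ theorem the same holds for all Borel $E$. Hence
\[
A=\Bigl\{\Bigl(y,\frac{\mu_y^K}{1+\mu_y(K)}\Bigr):(y,K)\in\mathcal F\Bigr\}\subseteq Y\times Z
\]
is analytic. Its sections are norm separable because $L^1(\mu_y)$ is separable. Take $\rho_i$ from Lemma~\ref{cover}, and let $\lambda_y$ be the restriction to $X$ of $\sum_i2^{-i}\rho_i(y)$. If $\lambda_y(E)=0$, then $\mu_y(E\cap K)=0$ whenever $(y,K)\in\mathcal F$. By $\sigma$-finiteness and inner regularity, $\mu_y(E)=0$. So $\mu_y=h_y\lambda_y$ for some finite-valued density $h_y$.

Next we show that the densities can be chosen jointly Borel. Put $\sigma_{n,y}=\min(h_y,n)\lambda_y$. For open $U\subseteq X$,
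\begin{align*}
\sigma_{n,y}(U)&=\inf\{\mu_y(K)+n\lambda_y(U\setminus K):K\subseteq U\text{ compact}\}\\
&=\sup\{\rho(U):\rho\le n\lambda_y\text{ and }\rho\le\mu_y^K\text{ for some }K\text{ with }(y,K)\in\mathcal F\},
\end{align*}
where $\rho$ ranges over finite Borel measures on $X$. The infimum is approached by compact subsets of $U\cap\{h_y\le n\}$. The supremum is approached by restricting $\sigma_{n,y}$ to compact subsets of $U$ on which $h_y$ is bounded.

The first formula shows that $\{y:\sigma_{n,y}(U)<q\}$ is analytic for all $q$, and the second that $\{y:\sigma_{n,y}(U)>q\}$ is analytic. By Suslin's theorem, $y\mapsto\sigma_{n,y}(U)$ is Borel. So $y\mapsto\sigma_{n,y}$ is a Borel family of finite measures.

Doob's theorem \cite[V.58]{DM} says that Borel families of finite measures $\sigma_y\ll\lambda_y$ on a Polish space have a jointly Borel Radon--Nikodym derivative. It gives Borel functions $k_n$ on $Y\times X$ with $k_n(y,\cdot)=\min(h_y,n)$ $\lambda_y$-almost everywhere. Let
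\[
B_n=\{x:k_{n+1}(\phi(x),x)\le n\}.
\]
Since $\mu_y$ is carried by $\phi^{-1}(y)$ and $\mu_y\ll\lambda_y$, the set $B_n$ differs from $\{h_y\le n\}$ by a $\mu_y$-null set. Thus $\mu_y(B_n)\le n\lambda_y(X)<\infty$ and $\mu_y(X\setminus\bigcup_nB_n)=0$ for every $y$.
\end{proof}

\section{A coding forcing and its iterations}\label{sec:four}

Let $R=\{0,1,*\}^{2^{<\omega}}$. A \emph{stem} is a function $s\colon2^{<n}\to\{0,1,*\}$, for some $n\ge0$. If $r$ is a stem or a member of $R$, and $y\in2^\omega$, let $r[y]\in2^{\le\omega}$ be the word left when the stars are erased from $r(y\res0),r(y\res1),\dots$.

\begin{defn}
Let $\Gamma$ be a partial function from $2^\omega$ to $2^\omega$. The conditions of $\QQ(\Gamma)$ are the pairs $p=(s,F)$ such that
\begin{enumerate}
\item $s$ is a stem,
\item $F$ is a finite function contained in $\Gamma\cup(2^\omega\times2^{<\omega})$, and
\item $s[y]\subseteq F(y)$ for all $y\in\dom F$.
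\end{enumerate}
A stronger condition extends both coordinates. We say that $p$ \textbf{mentions} the points of $\dom F$, and we put
\[
[p]=\{r\in R:s\subseteq r\text{ and }r[y]=F(y)\text{ for all }y\in\dom F\}.
\]
\end{defn}

So a condition may promise that the word read along $y$ will be $\Gamma(y)$, or that it will be a given finite word. Two conditions $(s,F)$ and $(s',F')$ are compatible exactly when $(s\cup s',F\cup F')$ is a condition. In particular, compatibility does not depend on $\Gamma$.

\begin{lem}\label{basic}
$\QQ(\Gamma)$ is ccc. If $G$ is generic and $r$ is the union of its stems, then $r\in R$ and $G=\{p:r\in[p]\}$.
\end{lem}

\begin{proof}
Among uncountably many conditions, uncountably many have the same stem and have domains forming a $\Delta$-system. Only countably many values $F(y)$ are allowed for each $y$, so two of these agree on the root. They are compatible.

Any stem can be padded with stars until the mentioned branches have split, and after that the next letter of any $F(y)$ can be written. By density, $r\in R$ and $r\in[p]$ for $p\in G$. If $p\notin G$, some $q\in G$ is incompatible with $p$. Then $[p]\cap[q]=\emptyset$, so $r\notin[p]$.
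\end{proof}

We say that $\Gamma$ \textbf{extends $\gamma$ away from $C$} if $\gamma\subseteq\Gamma$ and $\dom(\Gamma\setminus\gamma)\cap C=\emptyset$.

\begin{lem}\label{predense}
Let $D$ be predense in $\QQ(\gamma)$, and let $C$ contain all points mentioned by members of $D$. If $\Gamma$ extends $\gamma$ away from $C$, then $D$ is predense in $\QQ(\Gamma)$.
\end{lem}

\begin{proof}
Let $(s,F)\in\QQ(\Gamma)$. Replace each pair $(y,w)\in F\cap(\Gamma\setminus\gamma)$ by $(y,s[y])$. The result lies in $\QQ(\gamma)$, so it is compatible with some $(s',F')\in D$. For each replaced pair $(y,w)$ we have $y\notin\dom F'$ and $(s\cup s')[y]\subseteq s[y]\subseteq w$. Hence $(s,F)$ is also compatible with $(s',F')$.
\end{proof}

From now on $X$ denotes a standard Borel space of parameters. A \emph{Borel family} of countable subsets of a standard Borel space $E$ is a map $x\mapsto\{e_i(x):i\in\omega\}\setminus\{\bot\}$, where the $e_i\colon X\to E\cup\{\bot\}$ are Borel. Borel objects are interpreted in forcing extensions by their codes.

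\begin{lem}\label{onestep}
Let $x\mapsto\gamma(x)$ be a Borel family of countable partial functions from $2^\omega$ to $2^\omega$, and let $B\subseteq X\times R$ be Borel. There are Borel families of countable sets $D(x)\subseteq\QQ(\gamma(x))$ and $C(x)\subseteq2^\omega$ with the following property. In any forcing extension, if $x\in X$ and $\Gamma$ extends $\gamma(x)$ away from $C(x)$, then
\[
\Vdash_{\QQ(\Gamma)}\ (x,\dot r)\in B\iff\dot G\cap D(x)\ne\emptyset.
\]
In particular, some condition of $\QQ(\Gamma)$ forces $(x,\dot r)\in B$ if and only if $D(x)\ne\emptyset$.
\end{lem}

\begin{proof}
For $B=X'\times\{r:s\subseteq r\}$, take $C(x)=\emptyset$, with $D(x)=\{(s,\emptyset)\}$ for $x\in X'$ and $D(x)=\emptyset$ otherwise. For a countable union of sets $B$, take the unions of the corresponding families. It remains to pass from $B$, with families $D$ and $C$, to its complement.

Let the functions $e_i$ enumerate $\gamma$. A \emph{type} $\tau$ consists of a stem $s$, a finite set $I\subseteq\omega$, and finite words $w_1,\dots,w_k$. There are countably many types. Put $F_I(x)=\{e_i(x):i\in I\}\setminus\{\bot\}$ and, for $\vec y\in(2^\omega)^k$,
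\[
p_\tau(x,\vec y)=\bigl(s,\ F_I(x)\cup\{(y_1,w_1),\dots,(y_k,w_k)\}\bigr).
\]
Let $U_\tau(x)$ be the set of $\vec y$, with distinct entries outside $\dom F_I(x)$, for which $p_\tau(x,\vec y)$ is a condition. This set is open. Every member of $\QQ(\gamma(x))$ has the form $p_\tau(x,\vec y)$ with $\vec y\in U_\tau(x)$.

For any condition $d=(s',F')$,
\begin{equation}\label{open}
\{\vec y\in U_\tau(x):p_\tau(x,\vec y)\text{ is compatible with }d\}\text{ is open.}
\end{equation}
Indeed, the only requirements on $\vec y$ are the clopen ones $s'[y_j]\subseteq w_j$, and the open ones that $y_j$ avoid the finitely many $y\in\dom F'$ with $F'(y)\ne w_j$. Therefore
\[
L_\tau(x)=\{\vec y\in U_\tau(x):p_\tau(x,\vec y)\text{ is incompatible with every }d\in D(x)\}
\]
is relatively closed in $U_\tau(x)$, and so is $\sigma$-compact. The relation $\vec y\in L_\tau(x)$ is Borel. Applying the Arsenin--Kunugui theorem inside each basic clopen set, we obtain a Borel family of countable dense subsets $L'_\tau(x)$ of $L_\tau(x)$. Let
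\[
D'(x)=\{p_\tau(x,\vec y):\tau\text{ is a type and }\vec y\in L'_\tau(x)\}.
\]

Every member of $D'(x)$ is incompatible with every member of $D(x)$. Moreover $D(x)\cup D'(x)$ is predense in $\QQ(\gamma(x))$. To see this, let $p$ be incompatible with all members of $D(x)$, so that $p=p_\tau(x,\vec y)$ with $\vec y\in L_\tau(x)$. By \eqref{open} with $d=p$, the condition $p_\tau(x,\vec y\,')$ is compatible with $p$ for all $\vec y\,'$ near $\vec y$, and hence for some $\vec y\,'\in L'_\tau(x)$.

That these two facts hold for all $x$ is a $\mathbf\Pi^1_1$ statement, so it remains true in forcing extensions. Let $C'(x)$ consist of $C(x)$ and all points mentioned in $D(x)\cup D'(x)$. If $\Gamma$ extends $\gamma(x)$ away from $C'(x)$, then by Lemma~\ref{predense} a generic filter on $\QQ(\Gamma)$ meets exactly one of $D(x)$ and $D'(x)$. So $D'$ and $C'$ work for the complement of $B$.
\end{proof}

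By a \textbf{coding iteration} we mean a finite support iteration $\PP=\PP_{\omega_2}$ whose iterands have the form $\QQ(\dot\Gamma_\beta)$. It is ccc. We write $G_\beta$ for the generic filter on $\PP_\beta$, and $\vec r=(r_\beta)_{\beta<\omega_2}$ for the sequence of generic points of $R$, omitting the dots on their names. A set or function defined on $R^{\omega_2}$, possibly with further arguments from $2^\omega$, is \textbf{$\beta$-Borel} if it is Borel in those arguments and in $\vec r\res S$, for some countable $S\subseteq\beta$. We call $S$ a \emph{support} and identify such an object with a code for it.

\begin{lem}\label{reading}
In a coding iteration, every $\PP_\beta$-name for a point of $2^\omega$ is forced to equal $t(\vec r)$ for some $\beta$-Borel $t$.
\end{lem}

\begin{proof}
We use induction on $\beta$. By Lemma~\ref{basic}, $p\in G_\beta$ if and only if $r_\xi\in[p(\xi)]$ for each $\xi$ in the finite support of $p$. Each $p(\xi)$ names a point of a standard Borel space, so by induction it is a $\xi$-Borel function of $\vec r$. Thus ``$p\in G_\beta$'' is a $\beta$-Borel property of $\vec r$. Now decide each bit of the given name by a countable maximal antichain.
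\end{proof}

We now extend Lemma~\ref{onestep} to iterations. Fix $\alpha<\omega_2$, a countable set $S\subseteq[\alpha,\omega_2)$ and a parameter space $X$. For $\eta\ge\alpha$ put $X_\eta=X\times R^{S\cap\eta}$. A \textbf{pattern} is a sequence $\gamma=(\gamma_\beta)_{\beta\in S}$, where $\gamma_\beta$ is a Borel family, indexed by $X_\beta$, of countable partial functions from $2^\omega$ to $2^\omega$. A \textbf{guard} is a sequence $C=(C_\beta)_{\beta\in S}$, where $C_\beta$ is a Borel family, indexed by $X_\beta$, of countable subsets of $2^\omega$.

Let $\PP$ be a coding iteration and $\dot x$ a $\PP_\alpha$-name for a point of $X$. Write $x_\eta=(\dot x,\vec r\res(S\cap\eta))$. We say that $(\PP,\dot x)$ \textbf{follows} $(\gamma,C)$ if, for each $\beta\in S$,
\[
\Vdash_{\PP_\beta}\ \dot\Gamma_\beta\text{ extends }\gamma_\beta(x_\beta)\text{ away from }C_\beta(x_\beta).
\]
Nothing is required at the coordinates outside $S$. For a statement $\psi$ about the final extension, let $\Diamond_\eta\psi$ be the statement, made in $V[G_\eta]$, that some condition of $\PP/G_\eta$ forces $\psi$.

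\begin{lem}\label{iteration}
Let $\gamma$ be a pattern, let $\alpha\le\eta\le\delta\le\omega_2$, and let $B\subseteq X_\delta$ be Borel. There are a Borel set $B^\eta\subseteq X_\eta$ and a guard $C$ such that, whenever $(\PP,\dot x)$ follows $(\gamma,C)$,
\[
\Vdash_{\PP_\eta}\ x_\eta\in B^\eta\iff\Diamond_\eta(x_\delta\in B).
\]
\end{lem}

\begin{proof}
A pair which follows a guard also follows every smaller guard, so countably many guards can be combined by taking unions. We do this without further comment. We also use that $\Diamond_\eta$ commutes with countable disjunctions, and that $\Diamond_\eta\psi$ is equivalent to $\Diamond_\eta\Diamond_{\eta'}\psi$ when $\eta\le\eta'$.

We argue by induction on $\delta$, for all $\eta$ at once. If $\eta=\delta$, take $B^\eta=B$. So let $\eta<\delta$. If $S\cap\delta\subseteq\delta'$ for some $\delta'\in[\eta,\delta)$, then $X_\delta=X_{\delta'}$ and the induction hypothesis applies. Two cases remain.

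Suppose $\delta=\beta+1$ with $\beta\in S$. Apply Lemma~\ref{onestep} to $\gamma_\beta$ and $B\subseteq X_\beta\times R$. Put the resulting family $C$ into the guard at coordinate $\beta$, and let $B^\beta=\{x\in X_\beta:D(x)\ne\emptyset\}$. In $V[G_\beta]$, the statement $\Diamond_\beta(x_\delta\in B)$ is then equivalent to $x_\beta\in B^\beta$. The induction hypothesis for $\beta$ gives $B^\eta=(B^\beta)^\eta$.

Suppose $\delta$ is a limit ordinal and $S\cap\delta$ is cofinal in $\delta$. Fix ordinals $\delta_n\ge\alpha$ increasing to $\delta$. Consider the class of Borel sets $B\subseteq X_\delta$ for which the lemma holds for all $\eta<\delta$. By the induction hypothesis it contains every set which depends only on $X_{\delta_n}$ for some $n$, and these sets generate the Borel sets of $X_\delta$. The class is closed under countable unions.

For complements, let $B$ belong to the class. If some condition forces $x_\delta\notin B$, then so does its restriction to $\delta$. Supports are finite, so this restriction belongs to $\PP_{\delta_n}$ for all large $n$. Therefore
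\begin{align*}
\Diamond_\eta(x_\delta\notin B)&\iff\exists n\ \bigl[\delta_n\ge\eta\text{ and }\Diamond_\eta\neg\Diamond_{\delta_n}(x_\delta\in B)\bigr]\\
&\iff\exists n\ \bigl[\delta_n\ge\eta\text{ and }\Diamond_\eta(x_{\delta_n}\notin B^{\delta_n})\bigr].
\end{align*}
By the induction hypothesis for the $\delta_n$, we may take
\[
(X_\delta\setminus B)^\eta=\bigcup_{\delta_n\ge\eta}(X_{\delta_n}\setminus B^{\delta_n})^\eta.\qedhere
\]
\end{proof}

\section{Construction of a model in which the answer is yes}\label{sec:five}

Let $Y$ and $Z$ be uncountable Polish spaces. Call $A\subseteq Y\times Z$ \textbf{sup-Borel} if $\{y:(y,f(y))\in A\}$ is Borel for every Borel $f\colon Y\to Z$. Every subset of a vertical line is sup-Borel, so the exceptional set in the next theorem cannot be dropped.

\begin{thm}\label{model}
Assume \textup{CH}. There is a cardinal preserving forcing extension in which $2^{\aleph_0}=\aleph_2$ and the following holds.
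\begin{itemize}
\item[$(*)$] For every sup-Borel $A\subseteq Y\times Z$ there is a countable $Y_0\subseteq Y$ such that $A\setminus(Y_0\times Z)$ is Borel.
\end{itemize}
\end{thm}

By the Borel isomorphism theorem it suffices to treat $Y=Z=2^\omega$. The plan is to show that, for a suitable $\alpha$, whether $(y,z)\in A$ can be read off from what the iteration would force if $\Gamma_\alpha$ sent $y$ to $z$. Lemma~\ref{iteration} makes this a Borel property of $(y,z)$.

We first describe the forcing. For $\beta\le\omega_2$, let $N_\beta$ be the set of $\beta$-Borel functions from $R^{\omega_2}$ to $2^\omega$. By CH, $|N_\beta|=\aleph_1$ for $\beta<\omega_2$, and $|N_{\omega_2}|=\aleph_2$. A \textbf{$\beta$-list} is a sequence $h=\langle(t_\xi,t'_\xi):\xi<\ell\rangle$ with $\ell\le\omega_1$, $t_\xi\in N_\beta$ and $t'_\xi\in N_\beta\cup\{\bot\}$.

A list $h$ and a point $\vec r$ determine a partial function $\Gamma(h,\vec r)$ as follows. Given $y$, find the least $\xi$ with $t_\xi(\vec r)=y$. If it exists and $t'_\xi\ne\bot$, the value at $y$ is $t'_\xi(\vec r)$. Otherwise the function is undefined at $y$. For countable $h$, the map $\vec r\mapsto\Gamma(h,\vec r)$ is a Borel family. Since only first occurrences count,
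\begin{equation}\label{blank}
\begin{gathered}
\text{if $h'$ end-extends $h\cat\langle(c_i,\bot):i\in\omega\rangle$, then}\\
\text{$\Gamma(h',\vec r)$ extends $\Gamma(h,\vec r)$ away from $\{c_i(\vec r):i\in\omega\}$.}
\end{gathered}
\end{equation}

Let $\Sp$ consist of the functions $u$ on $\omega_2$ such that each $u(\beta)$ is a countable $\beta$-list and all but countably many $u(\beta)$ are empty. Order $\Sp$ by coordinatewise end-extension. It is $\sigma$-closed, and it is $\aleph_2$-cc by CH and the $\Delta$-system lemma. For each $\alpha$ it is the product of its part $\Sp_\alpha$ below $\alpha$ and its part $\Sp^\alpha$ on $[\alpha,\omega_2)$.

We identify a generic filter on $\Sp$ with the sequence $H$ of lists it produces. The model $V[H]$ has the same cardinals as $V$ and no new countable sequences of elements of $V$. In particular it has the same sets $N_\beta$. In $V[H]$, let $\PP^H$ be the coding iteration with
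\[
\dot\Gamma_\beta=\Gamma(H(\beta),\vec r).
\]
Our model is the extension of $V[H]$ by $\PP^H$. New reals are added cofinally often, so Lemma~\ref{reading} shows that $2^{\aleph_0}=\aleph_2$ there.

\begin{proof}[Proof of Theorem~\ref{model}]
Work in $V[H]$, and let $\dot A$ be a $\PP^H$-name for a subset of $2^\omega\times2^\omega$. Replacing it by the empty set whenever it is not sup-Borel, we may assume that every condition forces it to be sup-Borel.

\smallskip
\emph{Step 1: reflection.} For $t,t'\in N_{\omega_2}$, use Lemma~\ref{reading} to choose an $\omega_2$-Borel set $E_{t,t'}$ with
\begin{equation}\label{truth}
\Vdash_{\PP^H}\ (t(\vec r),t'(\vec r))\in\dot A\iff\vec r\in E_{t,t'}.
\end{equation}
For countable $T\subseteq N_{\omega_2}$ write $T(\vec r)=\{t(\vec r):t\in T\}$. Given such a $T$ and an $\omega_2$-Borel set $B^+\subseteq R^{\omega_2}\times2^\omega\times2^\omega$, use the maximum principle and Lemma~\ref{reading} to choose $t,t'\in N_{\omega_2}$ for which the following is forced: if $\dot A\triangle B^+_{\vec r}$ has a point with first coordinate outside $T(\vec r)$, then $(t(\vec r),t'(\vec r))$ is such a point. Call $(t,t')$ the \emph{test pair} for $(B^+,T)$.

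There is an $\alpha<\omega_2$ of cofinality $\omega_1$ such that
\begin{enumerate}
\item[(a)] $E_{t,t'}$ is $\alpha$-Borel whenever $t,t'\in N_\alpha$;
\item[(b)] the family $\langle E_{t,t'}:t,t'\in N_\alpha\rangle$ belongs to $V[H\res\alpha]$;
\item[(c)] if $B^+$ is $\alpha$-Borel and $T\subseteq N_\alpha$, their test pair lies in $N_\alpha\times N_\alpha$.
\end{enumerate}
Indeed, for each $\beta<\omega_2$ there are only $\aleph_1$ $\beta$-Borel objects. Also, having fixed an $\Sp$-name for the family of all $E_{t,t'}$, each of its values is decided by a maximal antichain of size at most $\aleph_1$, which lies in some $\Sp_{\beta'}$ with $\beta'<\omega_2$. Closing off in $\omega_1$ steps gives $\alpha$.

\smallskip
\emph{Step 2: applying the hypothesis to $r_\alpha$.} The map $y\mapsto r_\alpha[y]$ is Borel. So it is forced that
\[
\{y:r_\alpha[y]\text{ is infinite and }(y,r_\alpha[y])\in\dot A\}
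\]
is Borel. By the ccc its Borel rank is bounded by a fixed countable ordinal. Using a universal set of that rank and Lemma~\ref{reading}, we find an $\omega_2$-Borel $B\subseteq R^{\omega_2}\times2^\omega$ whose section $B_{\vec r}$ is forced to be this set. By \eqref{truth}, the following holds of $H$.
\begin{itemize}
\item[$(\dagger)$] For all $t,t'\in N_\alpha$, the iteration $\PP^H$ forces that if $r_\alpha[t(\vec r)]=t'(\vec r)$, then
\[
(\vec r,t(\vec r))\in B\iff\vec r\in E_{t,t'}.
\]
\end{itemize}
The name $\dot A$ does not occur in $(\dagger)$. By (b), its parameters other than $H$ lie in $V[H\res\alpha]$. Hence some $u\in\Sp^\alpha$ forces over $V[H\res\alpha]$ that $(\dagger)$ holds of the generic sequence.

\smallskip
\emph{Step 3: a Borel candidate for $\dot A$.} Choose a countable subset of $\omega_2$ which contains $\alpha$, all $\beta$ with $u(\beta)$ nonempty, and supports for $B$ and for all functions occurring in $u$. Let $S_0$ be its part below $\alpha$ and let $S$ be the rest. Put $X=R^{S_0}\times2^\omega\times2^\omega$, and let $T\subseteq N_\alpha$ be the set of first entries of the pairs in $u(\alpha)$.

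We define a pattern $\gamma$ on $S$. For $x=(\vec r_0,y,z)\in X$, let
\[
\gamma_\alpha(x)=
\begin{cases}
\Gamma(u(\alpha),\vec r_0)\cup\{(y,z)\}&\text{if }y\notin T(\vec r_0),\\
\Gamma(u(\alpha),\vec r_0)&\text{otherwise.}
\end{cases}
\]
For $\beta\in S\setminus\{\alpha\}$ and $\vec r_1\in R^{S\cap\beta}$, let $\gamma_\beta(x,\vec r_1)=\Gamma(u(\beta),\vec r_0\cup\vec r_1)$.

Apply Lemma~\ref{iteration} in $V[H]$, with $\eta=\alpha$ and $\delta=\omega_2$, to the Borel set
\[
\bigl\{((\vec r_0,y,z),\vec r_1)\in X\times R^S:\vec r_1(\alpha)[y]=z\text{ and }(\vec r_0\cup\vec r_1,y)\in B\bigr\}.
\]
We obtain a Borel set $B^+\subseteq X$, which we regard as an $\alpha$-Borel set, and a guard $C$. Enlarging the guard if necessary, we may assume that each $C_\beta$ is enumerated by Borel functions $c_{\beta,i}\colon X_\beta\to2^\omega$, $i\in\omega$.

\smallskip
\emph{Step 4: the candidate is correct.} Let $(t,t')$ be the test pair for $(B^+,T)$. By (c), $\dot x=(\vec r\res S_0,t(\vec r),t'(\vec r))$ is a $\PP^H_\alpha$-name. For $\beta\in S$, define $d_{\beta,i}\in N_\beta$ by
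\[
d_{\beta,i}(\vec r)=c_{\beta,i}\bigl((\vec r\res S_0,t(\vec r),t'(\vec r)),\ \vec r\res(S\cap\beta)\bigr).
\]
Extend $u$ to the condition $u'\in\Sp^\alpha$ which is empty outside $S$ and has
\begin{align*}
u'(\alpha)&=u(\alpha)\cat\langle(t,t')\rangle\cat\langle(d_{\alpha,i},\bot):i\in\omega\rangle,\\
u'(\beta)&=u(\beta)\cat\langle(d_{\beta,i},\bot):i\in\omega\rangle\qquad(\beta\in S\setminus\{\alpha\}).
\end{align*}

Put $H'(\beta)=u'(\beta)\cat H(\beta)$ for all $\beta<\omega_2$. Prefixing $u'$ coordinatewise is an isomorphism, in $V$, from $\Sp^\alpha$ onto its cone below $u'$. So $H'$ is generic and extends $u$, and we have $H'\res\alpha=H\res\alpha$ and $V[H']=V[H]$. It follows that $(\dagger)$ holds of $H'$, and that $\PP^{H'}_\alpha=\PP^H_\alpha$. By \eqref{blank}, the pair $(\PP^{H'},\dot x)$ follows $(\gamma,C)$.

Let $G_\alpha$ be generic for this common initial segment. Put $y=t(\vec r)$ and $z=t'(\vec r)$, and suppose $y\notin T(\vec r)$. Computing $\Diamond_\alpha$ in $\PP^{H'}$, we have
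\begin{align*}
(y,z)\in B^+_{\vec r}&\iff\Diamond_\alpha\bigl(r_\alpha[y]=z\text{ and }(\vec r,y)\in B\bigr)\\
&\iff\Diamond_\alpha\bigl(r_\alpha[y]=z\text{ and }\vec r\in E_{t,t'}\bigr)\\
&\iff\vec r\in E_{t,t'}.
\end{align*}
The first equivalence is Lemma~\ref{iteration}, and the second is $(\dagger)$ for $H'$. For the third, note that $E_{t,t'}$ is $\alpha$-Borel by (a). Moreover, in $\PP^{H'}$ the function $\Gamma_\alpha$ sends $y$ to $z$, so $(\emptyset,\{(y,z)\})$ is a condition at stage $\alpha$, and it forces $r_\alpha[y]=z$.

The equivalence of $(y,z)\in B^+_{\vec r}$ with $\vec r\in E_{t,t'}$ concerns only $V[H][G_\alpha]$, so it also holds in the extension by $\PP^H$. By \eqref{truth}, $\PP^H$ therefore forces that either $t(\vec r)\in T(\vec r)$ or $(t(\vec r),t'(\vec r))\notin\dot A\triangle B^+_{\vec r}$. Since $(t,t')$ is the test pair, it is forced that $\dot A$ agrees with the Borel set $B^+_{\vec r}$ outside $T(\vec r)\times2^\omega$. This proves $(*)$.
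\end{proof}

\begin{thm}\label{yes}
Assume $(*)$. Then every $\sigma$-finite kernel over a Borel map is uniformly $\sigma$-finite.
\end{thm}

\begin{proof}
Let $\{\mu_y\}$ be a $\sigma$-finite kernel over a Borel map $\phi\colon X\to Y$ of Polish spaces. For rational $q$ put
\[
A_q=\{(y,K)\in Y\times\K(X):\mu_y(K)\le q\}.
\]
If $f\colon Y\to\K(X)$ is Borel, then $E=\{x:x\in f(\phi(x))\}$ is Borel. Since $\mu_y$ is carried by $\phi^{-1}(y)$, we have $\mu_y(f(y))=\mu_y(E)$, which is a Borel function of $y$. So $A_q$ is sup-Borel.

Each $\mu_y$ is a countable sum of finite measures, and a finite measure is upper semicontinuous on $\K(X)$. Hence every vertical section of $A_q$ is Borel. By $(*)$, $A_q$ is Borel. Thus $(y,K)\mapsto\mu_y(K)$ is Borel, and Theorem~\ref{joint} applies.
\end{proof}

Theorems~\ref{model} and~\ref{yes} give Theorem~\ref{main}(1), which completes the proof of the main theorem.

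A special coanalytic set in the sense of \cite{BJM} is a set $G\subseteq\omega^\omega\times\omega^\omega$ with, among others, the following properties. It lies in a closed set $P$ with pairwise disjoint sections. Its sections are countably infinite. The set $\{x:B\cap G_x=\emptyset\}$ is Borel for every Borel $B$. Finally, $G$ is not a countable union of coanalytic graphs.

\begin{cor}
Under $(*)$ there are no special coanalytic sets.
\end{cor}

\begin{proof}
Suppose $G$ is one, and let $f\colon\omega^\omega\to\omega^\omega$ be Borel. The set $B=\{f(x):(x,f(x))\in P\}$ is an injective Borel image of a Borel set, so it is Borel. Also $(x,f(x))\in G$ if and only if $B\cap G_x\ne\emptyset$. Thus $G$ is sup-Borel. Its sections are countable, so it is Borel by $(*)$. By the Lusin--Novikov theorem it is a countable union of Borel graphs, a contradiction.
\end{proof}

The construction above is carried out only for $2^{\aleph_0}=\aleph_2$. It also depends on every iterand having the form $\QQ(\Gamma)$, so it does not decide the following.

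\begin{prob}
Is a positive answer to Maharam's question consistent with Martin's axiom? Does it follow from the proper forcing axiom?
\end{prob}

\end{document}
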